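\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\bra}{\langle}
\newcommand*{\ket}{\rangle}
\newcommand*{\G}{\mathcal{G}}
\renewcommand*{\O}{\mathcal{O}}
\newcommand*{\FO}{\mathbb{F}\mathcal{O}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantum Cuntz algebras are Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan, Eifler, Voigt and Weber proved that the quantum Cuntz-Krieger algebra of the complete quantum graph on an
$n$-dimensional $C^\ast$-algebra with a $\delta$-form is the Cuntz algebra $\O_n$, provided that $\delta^2$ is an
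integer. Their argument relies on monoidal equivalence of compact quantum groups.

We give a short proof which uses only the defining relations and the fact that a vanishing sum of positive elements has
vanishing terms. It applies to every $\delta$-form, and so confirms their expectation that the integrality assumption is
unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz \cite{Cuntz} and Cuntz-Krieger \cite{CK} are generated by partial isometries whose relations are
encoded in a finite directed graph, with the Cuntz algebra $\O_n$ corresponding to the complete graph on $n$ vertices.
Building on the theory of quantum graphs \cite{Weaver}, \cite{MRV}, Brannan-Eifler-Voigt-Weber \cite{BEVW} extended this
construction to the situation where the vertex set is replaced by a finite dimensional $C^\ast$-algebra $B$ with a
$\delta$-form $\psi$. Their generators are the entries of certain matrices, and it is these matrices, rather than their
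entries, which are required to be partial isometries.

The main theorem of \cite{BEVW} concerns the complete quantum graph $K(B,\psi)$. It states that the associated algebra
$\FO(K(B,\psi))$, called a quantum Cuntz algebra, is isomorphic to $\O_n$ for $n = \dim(B)$ whenever
$\delta^2 \in \mathbb{N}$. The proof starts from a quantum isomorphism between $K(B,\psi)$ and the classical complete
graph on $\delta^2$ vertices, supplied by the work of De Rijdt-Vander Vennet \cite{dRV}. This is lifted to the associated
$C^\ast$-algebras by means of a linking algebra, and the Cuntz relations are pulled back along the resulting map. For
$\delta^2 \notin \mathbb{N}$ there is no classical graph to compare with, and this case is left open in the last remark
of \cite{BEVW}.

Later, Brannan-Hamidi-Ismert-Nelson-Wasilewski \cite{BHINW} introduced a quotient of the quantum Cuntz-Krieger algebra by
additional ``local'' relations, see also \cite{HIN}, \cite{Ismert}. For $K(B,\psi)$ they identified this quotient with
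$\O_n$ for all $\delta$ \cite[Proposition 4.1]{BHINW}. Since the local relations prescribe the orthogonality of the
generators from the outset, this does not determine $\FO(K(B,\psi))$ itself. A related result is due to Junk \cite{Junk},
who identified the unital quantum Cuntz-Krieger algebra of a quantum Cayley graph of the Kac-Paljutkin quantum group with
a classical Cuntz-Krieger algebra. That graph is not complete, and we have not compared the methods.

Our purpose is to prove $\FO(K(B,\psi)) \cong \O_n$ directly, and for all $\delta$-forms. The idea is to read the
$\delta$-form condition as saying that certain positive weights add up to $1$. After rescaling, the generators $t$ are
contractions whose products $tt^*$ sum to the unit. The quantum Cuntz-Krieger relation then expresses the unit as a
\emph{convex combination} of products $t^*t$, which forces every $t$ to be an isometry. Neither quantum groups nor
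Cuntz-Pimsner algebras are involved, and we do not even need the simplicity of $\O_n$.

Several ingredients are borrowed. The adapted matrix units, the matrix form of the relations, and the rescaling which
gives a map onto $\O_n$ are taken from Lemma 3.2, Proposition 3.9 and Lemma 4.3 of \cite{BEVW}, and we reprove what we
need of them. It is also observed there, for a matrix algebra with its trace, that the candidate unit acts as the
identity on the generators from the right. That the unit of a $C^\ast$-algebra is an extreme point of the unit ball is
classical \cite{Kadison}. What we add is the observation that this fact applies to the relations at hand.

The text is arranged as follows. Section \ref{secqck} contains the definitions, the translation of the relations into
coordinates, and the statement of the theorem. The proof is given in section \ref{secstructure}.

Finally, a word on conventions. Inner products are linear in the second variable, and $\ast$-homomorphisms need not be
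unital. By $\O_n$ we mean the universal unital $C^\ast$-algebra generated by isometries $v_1, \dots, v_n$ with
$\sum_x v_x v_x^* = 1$, so that $\O_1 = C(S^1)$. Projections summing to $1$ are mutually orthogonal, and hence
$v_x^* v_y = \delta_{xy} 1$. Statements in \cite{BEVW} and \cite{BHINW} are numbered as in the arXiv versions.

\section{Quantum Cuntz algebras} \label{secqck}

In this section we recall the objects appearing in the theorem and write out their relations in a basis.

\subsection{Finite quantum spaces}

Let $B$ be a finite dimensional $C^\ast$-algebra with a faithful state $\psi$. The inner product
$\bra x, y \ket = \psi(x^* y)$ makes $B$, and hence $B \otimes B$, a Hilbert space, so that the multiplication
$m: B \otimes B \to B$ has an adjoint $m^*$.

\begin{definition}
The state $\psi$ is a $\delta$-form, for $\delta > 0$, if $m m^* = \delta^2 \id$. In this case $(B,\psi)$ is called a
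finite quantum space.
\end{definition}

Fix a finite quantum space $(B,\psi)$ and write $B = \bigoplus_{a = 1}^d M_{N_a}(\mathbb{C})$. Diagonalizing the density
matrix of $\psi$, we choose matrix units $e^{(a)}_{ij}$ such that $\psi(e^{(a)}_{ij}) = \delta_{ij} q_{ai}$ with
$q_{ai} > 0$. We put
$$
f^{(a)}_{ij} = (q_{ai} q_{aj})^{-1/2} e^{(a)}_{ij}, \qquad \lambda_{ai} = \frac{1}{\delta^2 q_{ai}} > 0.
$$
The $n = \dim(B)$ elements $f^{(a)}_{ij}$ form a basis of $B$, and they satisfy $(f^{(a)}_{ij})^* = f^{(a)}_{ji}$ and
$\psi(f^{(a)}_{ij}) = \delta_{ij}$.

\begin{lemma} \label{weights}
For all $a,i,j$ we have
$$
m^*(f^{(a)}_{ij}) = \sum_k f^{(a)}_{ik} \otimes f^{(a)}_{kj}, \qquad \sum_k \lambda_{ak} = 1.
$$
\end{lemma}

\begin{proof}
If $x^{(a)}_{ij}$ denote the matrix entries of $x \in B$, then
$\bra f^{(a)}_{ij}, x \ket = (q_{aj}/q_{ai})^{1/2} x^{(a)}_{ij}$. Hence
$\bra f^{(a)}_{ij}, xy \ket = \sum_k \bra f^{(a)}_{ik}, x \ket \bra f^{(a)}_{kj}, y \ket$ for all $x, y \in B$, which is
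the first formula. Applying $m$ to it gives $\delta^2 f^{(a)}_{ij} = \sum_k q_{ak}^{-1} f^{(a)}_{ij}$, which is the
second.
\end{proof}

\subsection{Complete quantum graphs and their $C^\ast$-algebras}

A directed quantum graph $\G = (B,\psi,A)$ consists of a finite quantum space and a linear map $A: B \to B$ with
$m(A \otimes A)m^* = \delta^2 A$. The complete quantum graph $K(B,\psi)$ is obtained by taking
$A(x) = \delta^2 \psi(x) 1$.

For a linear map $s: B \to D$ into a $C^\ast$-algebra we set $s^*(x) = s(x^*)^*$, and we write $\mu$ for the
multiplication of $D$. The following is \cite[Definition 3.7]{BEVW}.

\begin{definition} \label{defqck}
A linear map $s: B \to D$ is a quantum Cuntz-Krieger $\G$-family if
\begin{itemize}
\item[a)] $\mu(\id \otimes \mu)(s \otimes s^* \otimes s)(\id \otimes m^*)m^* = s$,
\item[b)] $\mu(s^* \otimes s)m^* = \mu(s \otimes s^*)m^* A$.
\end{itemize}
The $C^\ast$-algebra $\FO(\G)$ is generated by the image of such a family $S$, and is characterized by the property that
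every quantum Cuntz-Krieger $\G$-family $s: B \to D$ has the form $s = \varphi \circ S$ for a unique
$\ast$-homomorphism $\varphi: \FO(\G) \to D$.
\end{definition}

No unit is assumed in this definition. For the complete quantum graph the relations take the following form.

\begin{prop} \label{concrete}
Given a linear map $s: B \to D$, let
$$
t^{(a)}_{ij} = \lambda_{ai}^{-1/2} s(f^{(a)}_{ij}), \qquad p = \sum_{aij} t^{(a)}_{ij} (t^{(a)}_{ij})^*.
$$
Then $s$ is a quantum Cuntz-Krieger $K(B,\psi)$-family iff
\begin{align}
\sum_k \lambda_{ak} (t^{(a)}_{ki})^* t^{(a)}_{kj} &= \delta_{ij} p, \label{average} \\
t^{(a)}_{ij} p &= t^{(a)}_{ij} \label{rightunit}
\end{align}
for all $a,i,j$.
\end{prop}

\begin{proof}
Let $s^{(a)} \in M_{N_a}(D)$ be the matrix with entries $s(f^{(a)}_{ij})$. Its adjoint has entries
$s^*(f^{(a)}_{ij})$, and by Lemma \ref{weights} the expressions in Definition \ref{defqck} are matrix products. Thus the
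left hand side of b), evaluated at $f^{(a)}_{ij}$, is $((s^{(a)})^* s^{(a)})_{ij}$, which is the left hand side of
\eqref{average}. Since
$$
A(f^{(a)}_{ij}) = \delta_{ij} \delta^2 1 = \delta_{ij} \sum_{bk} \lambda_{bk}^{-1} f^{(b)}_{kk},
$$
the right hand side of b) is $\delta_{ij} \sum_{bk} \lambda_{bk}^{-1} (s^{(b)} (s^{(b)})^*)_{kk} = \delta_{ij} p$. So b)
is equivalent to \eqref{average}, that is, to $(s^{(a)})^* s^{(a)} = \diag(p, \dots, p)$ for all $a$. Condition a) reads
$s^{(a)} (s^{(a)})^* s^{(a)} = s^{(a)}$, and in the presence of b) this is \eqref{rightunit}.
\end{proof}

We can now state the result, which for $\delta^2 \in \mathbb{N}$ is \cite[Theorem 4.5]{BEVW}.

\begin{theorem} \label{main}
For every finite quantum space $(B,\psi)$ we have $\FO(K(B,\psi)) \cong \O_n$, where $n = \dim(B)$. Under this
isomorphism the elements $\lambda_{ai}^{-1/2} S(f^{(a)}_{ij})$ correspond to the generating isometries of $\O_n$.
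\end{theorem}

\section{The structure of quantum Cuntz algebras} \label{secstructure}

This section contains the proof of Theorem \ref{main}. Its substance is the following lemma, in which we keep the
notation of Proposition \ref{concrete}.

\begin{lemma} \label{key}
Let $D$ be a $C^\ast$-algebra generated by elements $t^{(a)}_{ij}$ satisfying \eqref{average} and \eqref{rightunit}.
Then $p = \sum_{aij} t^{(a)}_{ij} (t^{(a)}_{ij})^*$ is the unit of $D$, and each $t^{(a)}_{ij}$ is an isometry.
\end{lemma}

\begin{proof}
Multiplying \eqref{average} for $i = j$ by $p$ on the right and using \eqref{rightunit} gives $p = p^2$, so $p$ is a
projection. Each generator $t$ satisfies $t t^* \leq p$ by the definition of $p$. Hence $\|t\| \leq 1$, and in the
unitization of $D$ we get $(1 - p) t t^* (1 - p) = 0$, that is, $pt = t$. Together with \eqref{rightunit} this shows that
$p$ is the unit of $D$.

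Since $\sum_k \lambda_{ak} = 1$, relation \eqref{average} for $i = j$ can be written as
$$
\sum_k \lambda_{ak} \bigl(p - (t^{(a)}_{kj})^* t^{(a)}_{kj}\bigr) = 0.
$$
Every term is positive because the generators are contractions. So every term vanishes, and as $\lambda_{ak} > 0$ we
obtain $(t^{(a)}_{kj})^* t^{(a)}_{kj} = p$ for all $a,k,j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Label the $n$ generating isometries of $\O_n$ as $v^{(a)}_{ij}$. They satisfy \eqref{average} and \eqref{rightunit} with
$p = 1$, because $(v^{(a)}_{ki})^* v^{(a)}_{kj} = \delta_{ij} 1$ and $\sum_k \lambda_{ak} = 1$. By Proposition
\ref{concrete}, the formula $S(f^{(a)}_{ij}) = \lambda_{ai}^{1/2} v^{(a)}_{ij}$ therefore defines a quantum Cuntz-Krieger
$K(B,\psi)$-family whose image generates $\O_n$.

Let $s: B \to D$ be any quantum Cuntz-Krieger $K(B,\psi)$-family. By Proposition \ref{concrete} and Lemma \ref{key}, the
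corresponding $t^{(a)}_{ij}$ are isometries in the $C^\ast$-algebra they generate, with range projections summing to its
unit. So there is a unique $\ast$-homomorphism $\varphi: \O_n \to D$ with $\varphi(v^{(a)}_{ij}) = t^{(a)}_{ij}$, or
equivalently, with $\varphi \circ S = s$. Thus $\O_n$ has the universal property of $\FO(K(B,\psi))$.
\end{proof}

\begin{example}
On $B = M_2(\mathbb{C})$, the state with density matrix $\diag(q, 1 - q)$ for $0 < q < 1$ is a $\delta$-form with
$\delta^2 = 1/(q(1 - q))$, and the weights are $1 - q$ and $q$. Here $\delta^2$ takes every value in $[4, \infty)$.
Theorem \ref{main} gives $\O_4$ for all $q$, whereas \cite[Theorem 4.5]{BEVW} covers countably many values of $q$.
\end{example}

\begin{remark}
The elements $u^{(a)}_{ij} = q_{aj}^{-1/2} e^{(a)}_{ij}$ form an orthonormal basis of $B$, and
$v^{(a)}_{ij} = \delta S(u^{(a)}_{ij})$. Consequently
$$
S(x)^* S(y) = \delta^{-2} \psi(x^* y) 1
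$$
holds in $\FO(K(B,\psi))$ for all $x, y \in B$. In other words, $\delta S$ maps the Hilbert space $B$ unitarily onto the
span of the Cuntz isometries. This describes the isomorphism in Theorem \ref{main} without reference to matrix units.
\end{remark}

\end{document}
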